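\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\fG}{\mathfrak G}
\newcommand{\1}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pr}{\operatorname{pr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

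\title[Exact criteria for three-coordinate rigidity]{Exact criteria for three-coordinate rigidity of exchangeable sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when three coordinates determine the law of an infinite exchangeable sequence. Newman proved that they do for weakly localized mixtures. We strengthen this to an equivalence: under completeness, conditioning on any localized part of the parameter preserves both rigidity and its failure. The equivalence can be iterated, and it reaches mixtures that are not weakly localized. For scalar exponential kernels with a nonnegative statistic of arbitrary support, we prove that all mixtures are determined by three coordinates if and only if an explicit series attached to the support diverges. When the series converges, rigidity fails for every mixing law with a density bounded below on some interval. For such mixing laws localization is therefore necessary as well as sufficient. In several parameters we obtain exact criteria for convex supports and for product supports. Finally, we answer Newman's question on centered discrete Gaussian mixtures: three coordinates do not suffice, while four always do.
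\end{abstract}

\maketitle

\section{Introduction}

Let $X=(X_i)_{i\geq1}$ be an infinite exchangeable sequence in a Polish space $E$, and let $\cP(E)$ be the space of Borel probability measures on $E$ with the weak topology. By de Finetti's theorem \cite[Theorem~1.1]{Kallenberg}, $X$ is conditionally iid given a random element $\eta$ of $\cP(E)$. If $\Lambda$ is the law of $\eta$, then $(X_1,\ldots,X_k)$ has law
\[
\cM_k(\Lambda):=\int_{\cP(E)}\mu^{\otimes k}\,d\Lambda(\mu).
\]
Following Newman \cite{Newman}, we call the directing law $\Lambda$ \emph{$k$-rigid} if no other probability measure on $\cP(E)$ has the same moment measure $\cM_k$.

For finite mixtures this is the determinedness problem of Vandermeulen and Scott \cite{VS}, who showed that four observations suffice when the components are linearly independent. For Gaussian sequences, rigidity was proved at order four in \cite{NewmanGaussian} and at order two in \cite{ZZ}. The problem differs from identifiability within a given family, as studied for instance in \cite{LBRH}, because a competitor may use any components at all.

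The closest work is \cite{Newman}, which treats general mixtures. Its main theorem gives $3$-rigidity under a weak localization hypothesis, and a second theorem gives $4$-rigidity under completeness. For exponential families, localization is verified there when the support of the statistic contains a product of uniformly separated M\"untz sequences. These conditions for $3$-rigidity are only shown to be sufficient. In particular, \cite[Example~3.11]{Newman} leaves open whether all mixtures of centered discrete Gaussian laws are $3$-rigid.

We replace the main theorem of \cite{Newman} by a more general equivalence, and we determine exactly which of the scalar exponential families considered there have only $3$-rigid mixtures. The principal new ingredient is a method for proving that rigidity fails. Together these results show that localization is the exact condition for scalar exponential mixtures with a continuous mixing density, and that it stops being necessary in two parameters.

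\subsection{Moment measures and conditional rigidity}

Let $Y$ be Polish, let $y\mapsto P_y$ be a probability kernel from $Y$ to $E$, and let $\nu\in\cP(Y)$. All $L^p$ spaces are real. Put
\[
\fG_\nu:=\int_Y\delta_{P_y}\,d\nu(y),
\qquad
Q_\nu[f]:=\int_Yf(y)P_y\,d\nu(y),\quad f\in L^2(\nu).
\]
We recall three notions from \cite{Newman}. The pair $(\nu,P)$ is \emph{complete} if $Q_\nu$ is injective on $L^2(\nu)$. It is \emph{weakly localized} if
\begin{equation}\label{E:WL}\tag{WL}
0\leq Q_\nu[f]\leq Q_\nu[\1_B]
\quad\Longrightarrow\quad
\int_{B^c}f\,d\nu=0
\end{equation}
for all $f\in L^2(\nu)$ and all $B$ in some countable $\pi$-system generating $\cB(Y)$. It is \emph{strongly localized} if this holds with the stronger conclusion that $f=0$ almost everywhere on $B^c$. Weak localization implies completeness \cite[Lemma~2.5]{Newman}.

Our hypothesis asks less of each set, and it does not ask the sets to generate $\cB(Y)$.

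\begin{definition}[Splitting sets]
A Borel set $B\subseteq Y$ \emph{splits} $(\nu,P)$ if $\int_{B^c}f\,d\nu=0$ for every $f\in L^2(\nu)$ that satisfies both
\[
0\leq Q_\nu[f]\leq Q_\nu[\1_B]
\quad\text{and}\quad
Q_\nu[f]\leq Q_\nu[\1_{B^c}].
\]
\end{definition}

\begin{theorem}\label{T:conditional}
Suppose that $(\nu,P)$ is complete. Let $\tau$ be a Borel map from $Y$ to a Polish space $Y'$ such that $\tau^{-1}(C)$ splits $(\nu,P)$ for every $C$ in some family generating $\cB(Y')$. Put $\pi:=\tau_*\nu$, and let $\nu_s$ be the conditional law under $\nu$ given $\tau=s$. Then
\[
\fG_\nu\text{ is $3$-rigid}
\quad\Longleftrightarrow\quad
\fG_{\nu_s}\text{ is $3$-rigid for $\pi$-almost every }s.
\]
\end{theorem}

\begin{remark}\label{R:recover}
A point mass $\delta_\mu$ is $2$-rigid, since its second moment measure forces each $\eta(C)$ to have variance zero. Taking $\tau$ to be the identity therefore recovers \cite[Theorem~1.7]{Newman}, which states that weakly localized mixtures are $3$-rigid. In general, new sets may split after conditioning, and the theorem can then be applied again. Example~\ref{Ex:parabola} gives a mixture that is proved $3$-rigid in this way and is not weakly localized. Completeness cannot be omitted (Example~\ref{Ex:incomplete}).
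\end{remark}

\subsection{The exact criterion for scalar exponential mixtures}\label{SS:scalar}

We use the exponential kernels of \cite{Newman}. Let $m$ be a $\sigma$-finite measure on $E$, let $T:E\to[0,\infty)^d$ be Borel, and let $Y\subseteq(0,\infty)^d$ be Polish. We assume that $Z(y):=\int e^{-\ip yT}\,dm\in(0,\infty)$ on $Y$, and set
\[
\frac{dP_y}{dm}:=\frac{e^{-\ip yT}}{Z(y)},
\qquad \rho:=T_*m,
\qquad S:=\supp\rho.
\]
To exclude degenerate families, we assume throughout that $Y$ has nonempty interior and that $S$ lies in no affine hyperplane. We call $\nu$ \emph{spread} if it dominates a positive multiple of Lebesgue measure on some open ball contained in $Y$.

\begin{definition}[Thick and thin sets]\label{D:thick}
For a closed set $F\subseteq[0,\infty)$ and an integer $j\geq0$, let $n_j(F)$ be the least $n\geq0$ for which there are $z_1,\ldots,z_n\in\mathbb C$ with
\[
\prod_{i=1}^n\frac{|t-z_i|}{2^j}\leq\exp(-2^j)
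\quad\text{for all }t\in F\cap[2^j,2^{j+1}].
\]
We call $F$ \emph{thick} if
\[
\sum_{j\geq0}2^{-j}n_j(F)=\infty,
\]
and \emph{thin} otherwise.
\end{definition}

Placing all the $z_i$ at the midpoint of the interval shows that $n_j(F)$ is finite. Bounded sets are thin, and closed supersets of thick sets are thick. A uniformly separated set is thick exactly when the reciprocals of its positive elements have infinite sum (Lemma~\ref{L:separated}).

\begin{theorem}\label{T:scalar}
Let $d=1$. The following are equivalent:
\begin{enumerate}
\item[(i)] $S$ is thick.
\item[(ii)] $(\nu,P)$ is strongly localized for every $\nu\in\cP(Y)$.
\item[(iii)] $\fG_\nu$ is $3$-rigid for every $\nu\in\cP(Y)$.
\item[(iv)] $\fG_\nu$ is $3$-rigid for at least one spread $\nu$.
\end{enumerate}
In particular, for each spread $\nu$, weak localization, strong localization and $3$-rigidity are equivalent.
\end{theorem}

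\begin{remark}
The M\"untz--Sz\'asz condition of \cite[Corollary~1.15]{Newman} is thus necessary when $S$ is uniformly separated. It is not necessary in general (Example~\ref{Ex:intervals}). The criterion depends on $\rho$ only through its support, whereas completeness also depends on the weights \cite[Example~3.6]{Newman}.

Some restriction on $\nu$ is needed in (iv). If $S$ is unbounded and $\nu$ has finite support, then half-lines $[b,\infty)$ are strongly localized, because the smallest parameter present in a finite exponential sum governs its decay. For thin unbounded supports, the failure of rigidity is therefore invisible in finite mixtures.
\end{remark}

The squares form a thin set, which settles the discrete Gaussian question. Completeness fails for some mixing laws over this family \cite[Example~3.11]{Newman}, so the four-coordinate theorem of \cite{Newman} does not cover it. A separate arithmetic argument gives the exact order.

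\begin{theorem}\label{T:gaussian}
Let $P_y(\{n\})=e^{-yn^2}/Z(y)$ for $n\in\mathbb Z$ and $y>0$. Then $\fG_\nu$ is $4$-rigid for every $\nu\in\cP((0,\infty))$, and it is not $3$-rigid for any spread $\nu$.
\end{theorem}

\subsection{Several parameters}

For $v\in\R^d\setminus\{0\}$, let $S_v$ be the closure of $\{|\ip vt|:t\in S\}$.

\begin{theorem}\label{T:several}
Let $d\geq1$.
\begin{enumerate}
\item[(a)] If $S$ contains a product of $d$ thick sets, then $(\nu,P)$ is strongly localized, and $\fG_\nu$ is $3$-rigid, for every $\nu\in\cP(Y)$.
\item[(b)] If $S$ contains a convex set on which no nonzero linear functional is bounded, then $\fG_\nu$ is $3$-rigid for every $\nu\in\cP(Y)$.
\item[(c)] If $S_v$ is thin for some $v\neq0$, then $\fG_\nu$ is not $3$-rigid for any spread $\nu$.
\end{enumerate}
Consequently, if $S$ is a product of subsets of $[0,\infty)$ or is convex, then all mixtures are $3$-rigid if and only if $S_v$ is thick for every $v\neq0$.
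\end{theorem}

The last assertion follows from (a)--(c), since the factors of a product occur among the sets $S_v$ and thick sets are unbounded. Theorem~\ref{T:scalar} is the case $d=1$ of (a) and (c). For other supports, thickness of every $S_v$ need not suffice (Example~\ref{Ex:axes}). We do not obtain an exact criterion for arbitrary supports when $d\geq2$, nor do we classify the rigid mixing laws that are not spread over a thin support.

\subsection{Organization of the paper}

Section~\ref{S:general} proves Theorem~\ref{T:conditional}. Section~\ref{S:thick} proves parts (a) and (b) of Theorem~\ref{T:several}, and Section~\ref{S:thin} proves part (c). Section~\ref{S:examples} computes thickness in concrete cases and proves Theorem~\ref{T:gaussian}.

\section{Conditional rigidity of general mixtures}\label{S:general}

We use the moment isometry introduced in \cite{Newman}. We first show that each splitting set corresponds to an event on the probability space of a competitor. The third moment identity then survives conditioning on these events.

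\subsection{Splitting sets and the moment isometry}

Suppose that $(\nu,P)$ is complete and that a random probability measure $\eta$ satisfies $\EE[\eta^{\otimes3}]=\cM_3(\fG_\nu)$. For bounded Borel $h:E\to\R$, write $K_h(y):=P_y(h)$. We need two facts from \cite[Lemmas~2.1, 2.2 and~2.4]{Newman}.
\begin{enumerate}
\item[(F1)] The functions $K_h$ are dense in $L^2(\nu)$, and there is a linear isometry $W:L^2(\nu)\to L^2(\PP)$ such that $WK_h=\eta(h)$ and
\begin{equation}\label{E:compression}
\EE[Wf\cdot Wg\cdot\eta(h)]=\int_YfgK_h\,d\nu,
\qquad f,g\in L^2(\nu).
\end{equation}
\item[(F2)] Let $\pi$ be a probability measure on a Polish space. A linear isometry $L^2(\pi)\to L^2(\PP)$ that fixes $\1$ and maps indicators to indicators has the form $\varphi\mapsto\varphi(A)$ for a random variable $A$ with law $\pi$.
\end{enumerate}

The first half of the next proof adapts the truncation argument for \cite[Theorem~1.7]{Newman}.

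\begin{lemma}\label{L:events}
For every $B$ in the $\sigma$-algebra generated by the splitting sets, there is an event $D_B$ such that
\begin{equation}\label{E:module}
W(\1_Bg)=\1_{D_B}Wg\quad\text{for all }g\in L^2(\nu).
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ split $(\nu,P)$, and put $V:=W\1_B$, so that $1-V=W\1_{B^c}$. Let $D$ be an event on which $|V|\geq1/n$ and $|1-V|\geq1/n$, and set $f:=n^{-2}W^*\1_D$. Then $Q_\nu[f]=n^{-2}\EE[\1_D\eta]\geq0$, and \eqref{E:compression} gives
\[
Q_\nu[f]\leq\EE[V^2\eta]=Q_\nu[\1_B],
\qquad
Q_\nu[f]\leq\EE[(1-V)^2\eta]=Q_\nu[\1_{B^c}].
\]
Hence $0=\int_{B^c}f\,d\nu=n^{-2}\EE[\1_D(1-V)]$. Choosing $D$ so that $1-V$ has constant sign on it, and letting $n\to\infty$, shows that $V$ is the indicator of an event $D_B$.

For $g=K_h$, two applications of \eqref{E:compression} give
\[
\EE[V\eta(h)^2]=\int_Bg^2\,d\nu
=\EE[W(\1_Bg)\,V\eta(h)].
\]
This number also equals $\EE[W(\1_Bg)^2]$. Since $V^2=V$, it follows that $\EE[(W(\1_Bg)-V\eta(h))^2]=0$. By density, \eqref{E:module} holds for all $g$.

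The sets $B$ admitting an event with property \eqref{E:module} include $Y$ and are closed under complements and finite intersections. By continuity of $W$ they are closed under increasing unions. They therefore form a $\sigma$-algebra.
\end{proof}

\subsection{Conditioning the moment identity}

\begin{proof}[Proof of Theorem~\ref{T:conditional}]
Suppose that almost every $\fG_{\nu_s}$ is $3$-rigid, and let $\eta$ be as above. By Lemma~\ref{L:events}, fact (F2) applies to the isometry $\varphi\mapsto W(\varphi\circ\tau)$. It gives $A\sim\pi$ with $D_{\tau^{-1}(C)}=\{A\in C\}$ almost surely for each Borel set $C\subseteq Y'$. With $B=\tau^{-1}(C)$, equations \eqref{E:module} and \eqref{E:compression} yield
\[
\EE\bigl[\1_C(A)\eta(h_1)\eta(h_2)\eta(h_3)\bigr]
=\EE\bigl[W(\1_BK_{h_1})\,WK_{h_2}\,\eta(h_3)\bigr]
=\int_BK_{h_1}K_{h_2}K_{h_3}\,d\nu.
\]
Let $\Gamma_s$ be the conditional law of $\eta$ given $A=s$. Letting the $h_i$ run through the indicators of a countable generating algebra, we obtain $\cM_3(\Gamma_s)=\cM_3(\fG_{\nu_s})$ for almost every $s$. Hence $\Gamma_s=\fG_{\nu_s}$ almost everywhere, and $\eta$ has law $\int\fG_{\nu_s}\,d\pi(s)=\fG_\nu$.

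For the converse, fix a countable algebra generating $\cB(\cP(E))$. For each set $O$ in it, consider the Borel subset
\[
\bigl\{(s,\Gamma):\cM_3(\Gamma)=\cM_3(\fG_{\nu_s}),\ \Gamma(O)>\fG_{\nu_s}(O)\bigr\}
\]
of $Y'\times\cP(\cP(E))$. The projections of these sets to $Y'$ are analytic, and their union is the set of $s$ for which $\fG_{\nu_s}$ is not $3$-rigid. If this union is not $\pi$-null, then one projection has positive measure. The Jankov--von Neumann theorem \cite[Theorem~18.1]{Kechris} gives a universally measurable selection $s\mapsto\Gamma_s$ on that projection. Put $\Gamma_s:=\fG_{\nu_s}$ elsewhere. Then $\int\Gamma_s\,d\pi(s)$ has the same third moment measure as $\fG_\nu$ and gives more mass to $O$.
\end{proof}

\begin{example}\label{Ex:incomplete}
The theorem fails without completeness. Let $E=\{0,1,*\}$ and $Y=\{0,1\}\times[0,1]$, and put
\[
P_{(0,p)}:=(1-p)\delta_0+p\delta_1,
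\qquad P_{(1,p)}:=\tfrac12P_{(0,p)}+\tfrac12\delta_*.
\]
The laws $\alpha:=\frac14\delta_0+\frac34\delta_{2/3}$ and $\beta:=\frac34\delta_{1/3}+\frac14\delta_1$ have the same first two moments. Take $\nu:=\frac19\delta_0\otimes\alpha+\frac89\delta_1\otimes\beta$, and let $\tau$ be the first coordinate. Evaluation at $\{*\}$ shows that $\{\tau=0\}$ splits $(\nu,P)$.

Both conditional mixtures are $3$-rigid. Indeed, two moments fix $\eta(\{*\})$, the nonnegative cubics $p(p-\frac23)^2$ and $(1-p)(p-\frac13)^2$ then fix the two possible values of $p$, and the mean fixes their weights. However, interchanging $\alpha$ and $\beta$ changes $\fG_\nu$ and preserves $\cM_3(\fG_\nu)$.
\end{example}

\section{Exponential mixtures with thick support}\label{S:thick}

This section proves the positive parts of Theorem~\ref{T:several}. Subsection~\ref{SS:laplace} recovers the support of a measure from the decay of its Laplace transform on a thick set. This gives localization directly for product supports. For convex supports we recover one linear function of the parameter at a time and apply Theorem~\ref{T:conditional}.

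\subsection{Laplace transforms along thick sets}\label{SS:laplace}

The next lemma extends the support statement in \cite[Proposition~1.12]{Newman} from separated sequences to closed sets. Its proof uses the classical factorization method for decay of bounded analytic functions; see \cite{EE,LS} for related uniqueness theorems.

\begin{lemma}\label{L:laplace}
Let $F$ be thick. Let $\sigma$ be a signed Radon measure on $\R$ whose support is bounded below, and suppose that $\widehat\sigma(t):=\int e^{-ty}\,d\sigma(y)$ converges absolutely for large $t$. If $\widehat\sigma(t)=O(e^{-bt})$ as $t\to\infty$ in $F$, then $\sigma$ vanishes on $(-\infty,b)$. In particular, $\sigma=0$ if $\widehat\sigma(t)=0$ for all large $t\in F$.
\end{lemma}

\begin{proof}
The restriction of $\sigma$ to $[b,\infty)$ has transform $O(e^{-bt})$, so we may discard it. Suppose that the remaining finite measure is nonzero. After translating it and multiplying by a constant, we may assume that $\min\supp|\sigma|=0<b$ and that $|\widehat\sigma|\leq1$ on the right half-plane. The canonical factorization \cite[Chapter~II]{Garnett} gives, for $t>0$,
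\begin{equation}\label{E:factorization}
-\log|\widehat\sigma(t)|
=at+\int_\R\frac{t\,d\omega(x)}{t^2+x^2}
+\sum_z\log\left|\frac{t+\bar z}{t-z}\right|.
\end{equation}
Here $a\geq0$, and $\omega$ is a positive measure with $\int(1+x^2)^{-1}d\omega<\infty$. The sum runs over the zeros in the right half-plane, with multiplicity, and $\sum_z\operatorname{Re}z/(1+|z|^2)<\infty$.

All terms in \eqref{E:factorization} are nonnegative, so $|\widehat\sigma(n)|\leq e^{-an}$ for $n\in\N$. Such a bound at the integers forces $\sigma$ to vanish on $[0,a)$ \cite[Proposition~1.12]{Newman}. Thus $a=0$. The integral in \eqref{E:factorization} is $o(t)$ by dominated convergence.

Let $\mathcal Z_j$ consist of the zeros within distance $2^{j-1}$ of $[2^j,2^{j+1}]$, and let $m_j$ be their number. These zeros satisfy $2^{j-1}\leq\operatorname{Re}z\leq|z|\leq5\cdot2^{j-1}$. Each zero lies in at most three of the $\mathcal Z_j$, and hence $\sum_j2^{-j}m_j<\infty$. For $t\in[2^j,2^{j+1}]$ and $z\notin\mathcal Z_j$ we have $t+|z|\leq9|t-z|$, so
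\[
\log\left|\frac{t+\bar z}{t-z}\right|
=\frac12\log\left(1+\frac{4t\operatorname{Re}z}{|t-z|^2}\right)
\leq\frac{162\,t\operatorname{Re}z}{(t+|z|)^2}.
\]
The sum of these bounds over all zeros is also $o(t)$. Finally, $|t+\bar z|\leq5\cdot2^j$ for $z\in\mathcal Z_j$, and $m_j=o(2^j)$. For large $j$ and $t\in F\cap[2^j,2^{j+1}]$, the hypothesis therefore gives
\[
\prod_{z\in\mathcal Z_j}\frac{|t-z|}{2^j}
\leq5^{m_j}\exp(-b2^j/2)\leq\exp(-b2^j/4).
\]
Repeating each zero $\lceil4/b\rceil$ times shows that $n_j(F)\leq\lceil4/b\rceil m_j$ for large $j$. This contradicts thickness.
\end{proof}

\subsection{Product supports}

Put $U:=S+(0,\infty)^d$ and
\[
\cL_\nu f(t):=\int_Y\frac{f(y)}{Z(y)}e^{-\ip yt}\,d\nu(y),
\qquad f\in L^2(\nu).
\]
The following facts are essentially in \cite[Section~3.2]{Newman}.

\begin{lemma}\label{L:transform}
The integral $\cL_\nu f$ converges absolutely and is continuous on $U$. If $0\leq Q_\nu[f]\leq Q_\nu[\1_B]$, then $0\leq\cL_\nu f\leq\cL_\nu\1_B$ on $S\cap U$. If $\cL_\nu f$ vanishes on a nonempty open subset of $U$, then $f=0$. In particular, $(\nu,P)$ is complete whenever $S$ has an interior point.
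\end{lemma}

\begin{proof}
For $c\in U$, the set $\{t:t\leq c\text{ coordinatewise}\}$ has positive $\rho$-measure, and $Z(y)\geq e^{-\ip yc}\rho(\{t\leq c\})$. Thus $e^{-\ip yc}/Z(y)$ is bounded on $Y$, which gives convergence and continuity. By Fubini's theorem, $Q_\nu[f]$ has $m$-density $(\cL_\nu f)\circ T$. The inequalities therefore hold $\rho$-almost everywhere, and by continuity on $S\cap U$.

If $\cL_\nu f$ vanishes near $c\in U$, then the finite measure $f(y)e^{-\ip yc}Z(y)^{-1}d\nu(y)$ has a Laplace transform that vanishes on an open subset of $(0,\infty)^d$. Analyticity and uniqueness of Laplace transforms give $f=0$. For the last assertion, take $B=\emptyset$ and note that the interior of $S$ lies in $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:several}(a)]
We argue coordinatewise, as in \cite[Lemma~3.2]{Newman}. Let $\prod_iF_i\subseteq S$ with each $F_i$ thick. Fix $c\in U$ and put $\Pi:=\prod_i(F_i\cap[c_i,\infty))\subseteq S\cap U$. For fixed $t_l\geq c_l$, $l\neq i$, the function $t_i\mapsto\cL_\nu f(t)$ is the Laplace transform of the image of
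\begin{equation}\label{E:projection}
f(y)Z(y)^{-1}\exp\Bigl(-\sum_{l\neq i}y_lt_l\Bigr)\,d\nu(y)
\end{equation}
under $y\mapsto y_i$, and it converges absolutely for $t_i\geq c_i$. If $\cL_\nu f=0$ on $\Pi$, then Lemma~\ref{L:laplace}, applied in each coordinate in turn, gives $\cL_\nu f=0$ on $c+[0,\infty)^d$. Hence $f=0$.

Now let $B=Y\cap\prod_i[b_i,\infty)$ and $0\leq Q_\nu[f]\leq Q_\nu[\1_B]$. On $\Pi$, with the other coordinates fixed, we have $\cL_\nu f(t)=O(e^{-b_it_i})$. By Lemma~\ref{L:laplace}, the image of \eqref{E:projection} vanishes below $b_i$. Thus $\cL_\nu(f\1_{\{y_i<b_i\}})=0$ on $\Pi$, and the first paragraph gives $f\1_{\{y_i<b_i\}}=0$ for every $i$. The sets $B$ with rational $b_i$ form a countable generating $\pi$-system, so $(\nu,P)$ is strongly localized. Rigidity follows from Remark~\ref{R:recover}.
\end{proof}

\subsection{Convex supports}

\begin{proof}[Proof of Theorem~\ref{T:several}(b)]
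The given convex set lies in no hyperplane, so its interior $O$ is nonempty and dense in it. Hence no nonzero linear functional is bounded on $O$. Moreover, $O\subseteq S\cap U$, and every mixing law is complete by Lemma~\ref{L:transform}.

We prove by induction on $\dim V$ that $\fG_\nu$ is $3$-rigid whenever $\nu$ is carried by a translate $y_0+V$ of a linear subspace $V$. For $V=\{0\}$ this is Remark~\ref{R:recover}. Let $V\neq\{0\}$, and let $\pr$ be the orthogonal projection onto $V$. The set $\pr O$ is convex, unbounded and open in $V$. It therefore has a recession direction \cite[Theorems~8.3 and~8.4]{Rockafellar}: there is $w\in V\setminus\{0\}$ such that $x+sw\in\pr O$ for all $x\in\pr O$ and $s\geq0$.

The cone $\pr[0,\infty)^d$ is finitely generated, hence closed, so it contains $w=\lim_{s\to\infty}(x+sw)/s$. Write $w=\pr w'$ with $w'\in[0,\infty)^d$, and put $\tau(y):=\ip{y-y_0}w$. On $Y\cap(y_0+V)$ we have
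\[
\tau(y)=\ip{y-y_0}{w'}\geq-\ip{y_0}{w'},
\]
so $\tau$ is bounded below there.

We claim that each set $B=\{\tau\geq b\}$ splits $(\nu,P)$. For $t\in O$ and $x=\pr t$,
\[
\Phi_f(x):=\int_Y\frac{f(y)}{Z(y)}e^{-\ip{y-y_0}x}\,d\nu(y)
=e^{\ip{y_0}t}\cL_\nu f(t).
\]
If $0\leq Q_\nu[f]\leq Q_\nu[\1_B]$, then $0\leq\Phi_f\leq\Phi_{\1_B}$ on $\pr O$, and hence
\[
0\leq\Phi_f(x+sw)\leq e^{-bs}\Phi_{\1_B}(x),\qquad s\geq0.
\]
As a function of $s$, the middle expression is the Laplace transform of the image under $\tau$ of the finite measure $f(y)Z(y)^{-1}e^{-\ip{y-y_0}x}d\nu(y)$. By Lemma~\ref{L:laplace} with $F=[0,\infty)$, this image vanishes below $b$. Thus $\Phi_{f\1_{B^c}}=0$ on $\pr O$, so $\cL_\nu(f\1_{B^c})=0$ on $O$. Lemma~\ref{L:transform} gives $f\1_{B^c}=0$, proving the claim.

Almost every conditional law given $\tau$ is carried by a translate of $V\cap w^\perp$. The induction hypothesis and Theorem~\ref{T:conditional} finish the proof.
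\end{proof}

\begin{example}\label{Ex:parabola}
Let $E=S=\{t\in\R^2:t_1\geq0,\ t_2\geq t_1^2\}$, let $m$ be Lebesgue measure, and let $T(t)=t$. Take $\nu$ uniform on $Y=[1,2]^2$. Then $(\nu,P)$ is complete, and $\fG_\nu$ is $3$-rigid by Theorem~\ref{T:several}(b). We show that it is not weakly localized.

Let $B$ satisfy \eqref{E:WL}, with $\nu(B)>0$, and let $b$ be the essential infimum of $y_2$ on $B$. For $\delta>0$ put $B':=\{y_2\geq b+2\delta\}$. Since $Z$ is bounded above and below on $Y$, there are $c,C>0$ with
\[
\cL_\nu\1_B(t)\geq ce^{-2t_1-(b+\delta)t_2},
\qquad
\cL_\nu\1_{B'}(t)\leq Ce^{-(b+2\delta)t_2}.
\]
The function $2t_1-\delta t_2$ is bounded above on $S$. Hence \eqref{E:WL} applies to a small positive multiple of $\1_{B'}$ and gives $\nu(B'\setminus B)=0$. It follows that $B=\{y_2\geq b\}$ up to a null set. Such sets cannot generate $\cB(Y)$.
\end{example}

\section{Exponential mixtures with thin support}\label{S:thin}

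This section proves Theorem~\ref{T:several}(c). Competitors at order two are obtained in \cite[Lemma~3.8]{Newman} by moving mass along the line through two components. Such a move cannot preserve three moments when the likelihood ratio is unbounded, so we proceed by duality. We show that a cubic form that is nonnegative on nonnegative functions, and bounded on a short arc of exponentials, is also bounded at a fixed function $g$ that is not an exponential. A separation argument then produces a competitor with a component of density proportional to $g$.

The function $g$ is built from an infinite product, each factor of which suppresses one block of the support. Each factor uses up a small part of the arc, and thinness makes the total length finite. Subsections~\ref{SS:multipliers} and~\ref{SS:comparison} prepare the factors and an elementary estimate. Subsection~\ref{SS:cubic} proves the cubic inequality, and Subsection~\ref{SS:competitor} constructs the competitor.

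We write $e_y(t):=e^{yt}$ for $y,t\in\R$. Let $\cV(a)$ be the space of finite real sums $u=\sum_ic_ie_{y_i}$ with distinct $y_i\in[-a,a]$, normed by $\norm u:=\sum_i|c_i|$. Then $\cV(a)\cV(a')\subseteq\cV(a+a')$, $\norm{uv}\leq\norm u\norm v$, and $|u(t)|\leq\norm ue^{a|t|}$ for $u\in\cV(a)$. For a symmetric trilinear form $q$ we abbreviate $q(u):=q(u,u,u)$.

\subsection{Suppressing one block}\label{SS:multipliers}

Fix a thin set $F$ and put $\Sigma:=F\cup(-F)$. For $k\geq0$ define
\[
R_k:=2^{\lfloor k/2\rfloor/2},
\qquad
J_k:=(-1)^k[R_k,\sqrt2R_k],
\qquad
H_k:=[-1,1]\cup\bigcup_{i<k}J_i.
\]
The blocks $J_k$ alternate between the two sides of the origin, and the intervals $H_k$ increase to $\R$. We have $(-1)^kt\leq R_k$ on $H_k$, and $|t|\leq\sqrt2R_k$ on $H_{k+1}$.

\begin{lemma}\label{L:multipliers}
There are integers $N_k\geq k$ with $\sum_kN_k/R_k<\infty$ and, for all large $k$, real linear combinations $r_k$ of the functions
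\[
\exp\bigl((-1)^klt/R_k\bigr),\qquad l\in\N,\quad 100N_k\leq l<102N_k,
\]
such that $r_k$ and $b_k:=1-r_k$ satisfy:
\begin{enumerate}
\item[(a)] $\norm{r_k}\leq e^{-83N_k}$;
\item[(b)] $b_k\geq0$ on $\R$, and $b_k>0$ on $(-R_k,R_k)$;
\item[(c)] $b_k\leq e^{-9R_k}$ on $\Sigma\cap J_k$;
\item[(d)] $r_k\geq0$ on $\Sigma\cap H_{k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $j:=\lfloor k/4\rfloor$, $R:=R_k$, $N=N_k:=10n_j(F)+k$, and $L:=100N$. Then $[R,\sqrt2R]\subseteq[2^j,2^{j+1}]$, and thinness gives $\sum_kN_k/R_k<\infty$.

Move the points $z_i$ of Definition~\ref{D:thick} to their nearest points in $[R,\sqrt2R]$; this does not increase their distances to points of that interval. Divide them by $R$, repeat each ten times, and add $k$ copies of the point $1$. We obtain $s_1,\ldots,s_N\in[1,\sqrt2]$ with
\begin{equation}\label{E:nodes}
\prod_{i=1}^N\bigl||t|/R-s_i\bigr|\leq\exp(-10\cdot2^j)\leq e^{-5R},
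\qquad t\in\Sigma\cap J_k.
\end{equation}

Let $x_1,\ldots,x_{2N}$ list each $e^{s_i}$ twice. Let $p$ be the Hermite interpolant of $\phi(x):=x^{-L}$ at these nodes. In terms of divided differences, for $x>0$,
\begin{align}
p(x)&=\sum_{n=0}^{2N-1}\phi[x_1,\ldots,x_{n+1}]\prod_{i=1}^n(x-x_i),\label{E:newton}\\
\phi(x)-p(x)&=\phi[x_1,\ldots,x_{2N},x]\prod_{i=1}^N(x-e^{s_i})^2.\label{E:remainder}
\end{align}
A divided difference of $\phi$ of order $n$ equals $(-1)^n\binom{L+n-1}n\zeta^{-L-n}$ for some $\zeta$ in the convex hull of its nodes. Define
\[
r_k(t):=x^Lp(x),\qquad\text{where }x=\exp\bigl((-1)^kt/R\bigr).
\]

Since $e\leq x_i$ and $1+x_i\leq1+e^{\sqrt2}\leq2e$, equation \eqref{E:newton} gives
\[
\norm{r_k}\leq e^{-L}\sum_{n<2N}\binom{L+n-1}n2^n
\leq e^{-L}22^{2N}\sum_{n\geq0}\binom{L+n-1}n11^{-n}
=e^{-L}22^{2N}\Bigl(\frac{11}{10}\Bigr)^L.
\]
This is at most $e^{7N-0.9L}=e^{-83N}$, which proves (a). As $b_k=x^L(\phi-p)$, part (b) follows from \eqref{E:remainder}.

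On $\Sigma\cap J_k$ we have $e\leq x\leq e^{\sqrt2}$. The divided difference in \eqref{E:remainder} is then at most $(2/e)^{L+2N}\leq1$, and $|x-e^{s_i}|\leq e^{\sqrt2}\bigl||t|/R-s_i\bigr|$. By \eqref{E:nodes},
\[
b_k(t)\leq e^{2L+3N-10R}.
\]
Since $N_k=o(R_k)$, this proves (c) for large $k$. It also proves (d) on $\Sigma\cap J_k$. On $H_k$ we have $x\leq e\leq x_i$, so every term in \eqref{E:newton} is nonnegative. This proves the rest of (d).
\end{proof}

\subsection{Cubic forms on comparable functions}\label{SS:comparison}

For $K\geq1$, we call two functions \emph{$K$-comparable} on a set $H$ if $0\leq u\leq Kv$ and $0\leq v\leq Ku$ on $H$.

\begin{lemma}\label{L:comparison}
Let $H\subseteq\R$ and $B\geq0$. Let $q$ be a symmetric trilinear form on $\cV(a)$ such that $q(u)\geq-B\norm u^3$ whenever $u\geq0$ on $H$. Let $u,v,w\in\cV(a)$ have norm at most one and satisfy $q(u),q(v),q(w)\leq B$. Suppose that, on $H$, the functions $u$ and $v$ are $K$-comparable and $w$ is $K'$-comparable to each of them. Then
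\[
|q(u,v,w)|\leq120KK'B.
\]
\end{lemma}

\begin{proof}
Put $\alpha:=q(u,u,v)$, $\beta:=q(u,v,v)$ and $s:=1/(2K)$. The functions $u\pm sv$ are nonnegative on $H$ and have norm at most $3/2$. Since $|q(v)|\leq B$,
\[
-4B\leq q(u\pm sv)\leq2B\pm3s\alpha+3s^2\beta.
\]
Hence $|\alpha|\leq4KB+|\beta|/2$. The same inequality holds with $\alpha$ and $\beta$ interchanged, so
\begin{equation}\label{E:pair}
|q(u,u,v)|\leq8KB,\qquad|q(u,v,v)|\leq8KB.
\end{equation}
It follows that $z:=(u+v)/2$ satisfies $q(z)\leq7KB$. Applying \eqref{E:pair} to the pair $w,z$, with $7KB$ in place of $B$, gives $|q(w,z,z)|\leq56KK'B$. Likewise $|q(w,u,u)|$ and $|q(w,v,v)|$ are at most $8K'B$. The identity
\[
2q(u,v,w)=4q(w,z,z)-q(w,u,u)-q(w,v,v)
\]
completes the proof.
\end{proof}

\subsection{An inequality for copositive cubic forms}\label{SS:cubic}

A bounded symmetric trilinear form $q$ on $L^1(\lambda)$ is \emph{copositive} if $q(u)\geq0$ for all $u\geq0$.

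\begin{proposition}\label{P:cubic}
Let $F$ be thin, let $0<\varepsilon\leq1$, and let $\lambda$ be a probability measure carried by $\Sigma=F\cup(-F)$ with $\int e^{\varepsilon|t|}\,d\lambda<\infty$. Let $t_0\neq t_1$ be real numbers. There are a continuous function $g:\R\to[0,\infty)$ in $L^1(\lambda)$ with $g(t_0)=0<g(t_1)$, and a constant $C\in(0,\infty)$, such that
\[
q(g)\leq C\max_{|y|\leq\varepsilon}q(e_y)
\]
for every copositive form $q$ on $L^1(\lambda)$.
\end{proposition}

\begin{proof}
We use the functions of Lemma~\ref{L:multipliers}. Put $\delta_k:=102N_k/R_k$, so that $b_k\in\cV(\delta_k)$. Choose $k_0\geq1$ so large that the lemma applies for $k\geq k_0$, that $R_{k_0}>|t_1|$, and that
\begin{equation}\label{E:k0}
\sum_{k\geq k_0}\delta_k\leq\frac\varepsilon2,
\qquad
\prod_{k\geq k_0}(1+\norm{r_k})\leq2,
\qquad
\sum_{k\geq k_0}\bigl(400e^{-5N_k}+18000e^{-R_k}\bigr)\leq\frac12.
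\end{equation}
All indices below are at least $k_0$. Define
\[
g_k:=\prod_{i\geq k}b_i,
\qquad
\varepsilon_k:=\frac\varepsilon2+\sum_{k_0\leq i<k}\delta_i.
\]
The products converge locally uniformly to continuous nonnegative functions, and $g_{k_0}(t_1)>0$. Expanding the product gives
\begin{equation}\label{E:gk}
|(g_k(t)-1)e_y(t)|\leq\Bigl(\prod_{i\geq k}(1+\norm{r_i})-1\Bigr)e^{\varepsilon|t|},
\qquad|y|\leq\varepsilon_k.
\end{equation}
We take $g:=g_{k_0}u_*$, where $u_*(t):=(1-e^{\varepsilon(t-t_0)/4})^2\in\cV(\varepsilon_{k_0})$.

Let $q$ be copositive, and put $A:=\max_{|y|\leq\varepsilon}q(e_y)$. Define a form on $\cV(\varepsilon_k)$ by $q_k(u,v,w):=q(g_ku,g_kv,g_kw)$, and set
\[
A_k:=\sup_{|y|\leq\varepsilon_k}q_k(e_y),
\qquad
M_k:=\sup_{|y_1|,|y_2|,|y_3|\leq\varepsilon_k}|q_k(e_{y_1},e_{y_2},e_{y_3})|.
\]
Then $|q_k(u,v,w)|\leq M_k\norm u\norm v\norm w$. By \eqref{E:gk} and boundedness of $q$, we have $\sup_kM_k<\infty$ and $\limsup_kA_k\leq A$. Hence
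\[
\theta_k:=150\sum_{i\geq k}e^{-7R_i}M_{i+1}
\quad\text{and}\quad
B:=\sup_k(A_k+\theta_k)
\]
are finite. We shall prove that $B\leq2A$.

\smallskip
\emph{Step 1: $q_k$ is almost copositive on $\Sigma\cap H_k$.} We claim that
\begin{equation}\label{E:almost}
q_k(u)\geq-\theta_k\norm u^3
\quad\text{if }u\in\cV(\varepsilon_k)\text{ and }u\geq0\text{ on }\Sigma\cap H_k.
\end{equation}
Assume that $\norm u=1$ and put $c_i:=2e^{-7R_i}$, so that $\sum_ic_i\leq1$ by \eqref{E:k0}. For $i\geq k$, Lemma~\ref{L:multipliers}(c) gives
\[
|g_ku|=g_{i+1}\,b_i\,|b_k\cdots b_{i-1}u|
\leq g_{i+1}\,e^{-9R_i}\cdot2e^{2R_i}=c_ig_{i+1}
\quad\text{on }\Sigma\cap J_i.
\]
The functions $U_i:=g_ku+\sum_{k\leq l<i}c_lg_{l+1}$ therefore converge in $L^1(\lambda)$ to a function that is nonnegative on all of $\Sigma$. Thus $\lim_iq(U_i)\geq0$. We can write $U_i=g_{i+1}u_i$ and $U_{i+1}=g_{i+1}(u_i+c_i)$, where
\[
u_i:=b_k\cdots b_iu+\sum_{k\leq l<i}c_l\,b_{l+1}\cdots b_i\in\cV(\varepsilon_{i+1}),
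\qquad\norm{u_i}\leq4.
\]
Hence
\[
|q(U_{i+1})-q(U_i)|\leq\bigl((4+c_i)^3-4^3\bigr)M_{i+1}\leq75c_iM_{i+1}.
\]
Summing over $i\geq k$ proves \eqref{E:almost}.

\smallskip
\emph{Step 2: the errors are small.} By \eqref{E:almost}, Lemma~\ref{L:comparison} applies to $q_k$ and to the exponentials in $\cV(\varepsilon_k)$, with $H=\Sigma\cap H_k$ and the constant $B$ defined above. Exponentials with exponents in $[-1,1]$ are $e^{3R_k}$-comparable on $H_{k+1}\supseteq H_k$. Consequently,
\begin{equation}\label{E:errors}
\max(M_k,M_{k+1})\leq120e^{6R_k}B,
\qquad\text{and hence}\qquad
\theta_k\leq18000B\sum_{i\geq k}e^{-R_i}.
\end{equation}

\smallskip
\emph{Step 3: one factor costs little.} We claim that
\begin{equation}\label{E:step}
A_k\leq A_{k+1}+400e^{-5N_k}B.
\end{equation}
Fix $|y|\leq\varepsilon_k$, and write $N:=N_k$, $q':=q_{k+1}$ and $r:=r_ke_y\in\cV(\varepsilon_{k+1})$. Then $q_k(e_y)=q'(e_y-r)$. The exponents in $r$ differ from one another by at most $2N/R_k$, and from $y$ by at most $102N/R_k$. On $H_{k+1}$ the corresponding exponentials are therefore $e^{3N}$-comparable to one another and $e^{153N}$-comparable to $e_y$. Lemma~\ref{L:comparison} and the bound $\norm r\leq e^{-83N}$ give
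\[
|q'(e_y,r,r)|\leq120e^{156N-166N}B=120e^{-10N}B,
\qquad
|q'(r)|\leq120e^{6N-249N}B\leq e^{-15N}B.
\]

For the term linear in $r$ we need only a one-sided bound, and this comes from the sign of $r$. By Lemma~\ref{L:multipliers}(d), the function $e_y+e^{5N}r$ is nonnegative on $\Sigma\cap H_{k+1}$. Its norm is at most $2$, so \eqref{E:almost} gives
\[
-8B\leq q'(e_y+e^{5N}r)\leq B+3e^{5N}q'(e_y,e_y,r)+360B+B.
\]
Thus $-3q'(e_y,e_y,r)\leq370e^{-5N}B$. Expanding $q'(e_y-r)$ now yields
\[
q_k(e_y)\leq A_{k+1}+\bigl(370e^{-5N}+360e^{-10N}+e^{-15N}\bigr)B,
\]
which proves \eqref{E:step}.

\smallskip
Iterating \eqref{E:step} gives $A_k\leq A+400B\sum_{i\geq k}e^{-5N_i}$. Together with \eqref{E:errors} and \eqref{E:k0}, this shows that $B\leq A+B/2$. Since $B$ is finite, $B\leq2A$. Finally,
\[
q(g)=q_{k_0}(u_*)\leq M_{k_0}\norm{u_*}^3\leq240e^{6R_{k_0}}\norm{u_*}^3A.
\]
Neither $g$ nor this constant depends on $q$.
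\end{proof}

\subsection{Construction of a competitor}\label{SS:competitor}

\begin{proof}[Proof of Theorem~\ref{T:several}(c)]
Let $\nu$ dominate a positive multiple of Lebesgue measure on an open ball in $Y$ with center $y_0$. Choose $\varepsilon\in(0,1]$ so that this ball contains the closed ball $D$ of radius $\varepsilon(1+|v|)$ about $y_0$. Let $\lambda$ be the law of $\ip vT$ under $P_{y_0}$. It is carried by $S_v\cup(-S_v)$, and it integrates $e^{\varepsilon|t|}$ because $y_0\pm\varepsilon v\in Y$.

Since $S$ lies in no hyperplane, there are $t^0,t^1\in S$ with $\ip v{t^0}\neq\ip v{t^1}$. Let $g$ and $C$ be given by Proposition~\ref{P:cubic} with $F=S_v$ and $t_i=\ip v{t^i}$. For $u\in L^1(\lambda)$, let $\gamma_u$ be the signed measure on $E$ with $P_{y_0}$-density $u(\ip vT)$. Then
\[
\gamma_{e_s}=\frac{Z(y_0-sv)}{Z(y_0)}P_{y_0-sv},\qquad|s|\leq\varepsilon,
\]
and $\gamma_g$ is a positive multiple of a probability measure $G$.

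We first place $G$ in a decomposition of a third moment measure. Equip the finite signed measures on $E^3$ with the weak topology induced by $C_b(E^3)$, and put
\begin{align*}
\mathcal K&:=\{\cM_3(\Lambda):\Lambda\text{ is a finite positive measure on }\cP(E)\},\\
\mathcal D&:=\Bigl\{C\int\gamma_{e_s}^{\otimes3}\,d\kappa(s)-\gamma_g^{\otimes3}:\kappa\in\cP([-\varepsilon,\varepsilon])\Bigr\}.
\end{align*}
The set $\mathcal D$ is convex and compact, since $s\mapsto\gamma_{e_s}$ is continuous in total variation. The convex cone $\mathcal K$ is closed. Indeed, the positive measures form a closed metrizable set, so it suffices to consider sequences. If $\cM_3(\Lambda_n)$ converges, then the masses of the $\Lambda_n$ are bounded and the measures $\cM_1(\Lambda_n)$ are tight. Markov's inequality and Prokhorov's theorem then make $(\Lambda_n)$ tight, as in \cite[Remark~1.2]{Newman}, and any limit point represents the limit.

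Suppose that $\mathcal K\cap\mathcal D=\emptyset$. The Hahn--Banach theorem gives $\psi\in C_b(E^3)$ whose integral is nonnegative on $\mathcal K$ and negative on $\mathcal D$. All these measures are symmetric, so we may symmetrize $\psi$. Then
\[
q(u_1,u_2,u_3):=\int_{E^3}\psi\,d(\gamma_{u_1}\otimes\gamma_{u_2}\otimes\gamma_{u_3})
\]
is copositive on $L^1(\lambda)$ and satisfies $Cq(e_s)<q(g)$ for all $|s|\leq\varepsilon$. This contradicts Proposition~\ref{P:cubic}.

Thus $\mathcal K$ meets $\mathcal D$. We obtain finite positive measures $\Lambda_0$ and $\Lambda_1$ on $\cP(E)$, and a finite measure $\kappa_0$ on $[-\varepsilon,\varepsilon]$, such that
\begin{equation}\label{E:exchange}
\cM_3(\Lambda_0)=\cM_3(\Lambda_1),
\qquad
\Lambda_0=\int\delta_{P_{y_0-sv}}\,d\kappa_0(s),
\qquad
\Lambda_1(\{G\})>0.
\end{equation}

The measure $\kappa_0$ may be singular, so we average over exponential tilts. For $h\in\R^d$ with $|h|\leq\varepsilon$, put $z_h(\mu):=\mu(e^{-\ip hT})$. When this is finite, let $\mu^h$ have $\mu$-density $e^{-\ip hT}/z_h(\mu)$. Multiplying the first identity in \eqref{E:exchange} by $\prod_{i=1}^3e^{-\ip h{T(x_i)}}$ shows that $\int z_h^3\,d\Lambda_1=\int z_h^3\,d\Lambda_0$, which is bounded uniformly in $h$. It also shows that the finite measures
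\[
\widetilde\Lambda_i:=\int_{|h|\leq\varepsilon}\int z_h(\mu)^3\,\delta_{\mu^h}\,d\Lambda_i(\mu)\,dh,
\qquad i=0,1,
\]
have the same third moment measure, and hence the same mass.

We have $(P_y)^h=P_{y+h}$ and $z_h(P_y)=Z(y+h)/Z(y)$, and $Z$ is bounded above and below on $D$. Therefore $\widetilde\Lambda_0$ is at most a constant times $\int_D\delta_{P_y}\,dy$, and so at most a constant times $\fG_\nu$. For small $a>0$,
\[
\Gamma:=\fG_\nu+a(\widetilde\Lambda_1-\widetilde\Lambda_0)
\]
is a probability measure with $\cM_3(\Gamma)=\cM_3(\fG_\nu)$.

It remains to see that $\widetilde\Lambda_1\neq\widetilde\Lambda_0$. The density of $G^h$ with respect to any $P_y$ is a continuous function of $T$ that vanishes at $t^0\in S$. Hence $G^h\neq P_y$. By \eqref{E:exchange}, $\widetilde\Lambda_1$ has positive mass outside the compact set $\{P_y:y\in D\}$, which carries $\widetilde\Lambda_0$. Thus $\Gamma\neq\fG_\nu$.
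\end{proof}

\section{Examples and the discrete Gaussian threshold}\label{S:examples}

We first evaluate the series of Definition~\ref{D:thick} for separated sets and for unions of intervals, and give the four-parameter example mentioned in the introduction. We then prove Theorem~\ref{T:gaussian}.

\subsection{Examples of thick and thin supports}

\begin{lemma}\label{L:separated}
A uniformly separated set $F\subseteq[0,\infty)$ is thick if and only if $\sum_{t\in F\setminus\{0\}}1/t=\infty$.
\end{lemma}

\begin{proof}
Let all gaps be at least $\delta\in(0,1]$, and let $k_j$ be the number of points of $F$ in $[2^j,2^{j+1}]$. Then $n_j(F)\leq k_j\leq2^{j+1}/\delta$. Suppose that $n:=n_j(F)<k_j$, so that $n\geq1$. The monic polynomial $\prod_i(x-z_i/2^j)$ from Definition~\ref{D:thick} has divided difference $1$ at any $n+1$ points of $2^{-j}F\cap[1,2]$. These points have gaps at least $\delta2^{-j}$, so
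\[
1\leq\exp(-2^j)\sum_{i=0}^n\frac{(2^j/\delta)^n}{i!\,(n-i)!}
\leq\exp(-2^j)\Bigl(\frac{2e\,2^j}{\delta n}\Bigr)^n.
\]
Thus $s:=n/2^j$ satisfies $s\log(2e/(\delta s))\geq1$, and so $s$ is bounded below in terms of $\delta$. In all cases $c(\delta)k_j\leq n_j(F)\leq k_j$ with $c(\delta)>0$, which proves the lemma.
\end{proof}

\begin{example}\label{Ex:intervals}
Let $S=\bigcup_{j\geq0}[2^j,2^j(1+\ell_j)]$ with $0<\ell_j\leq1$. By Chebyshev's theorem, the least supremum norm of a monic polynomial of degree $n\geq1$ on an interval of length $\ell$ is $2(\ell/4)^n$. Hence $n_j(S)=2^j/\log(4/\ell_j)+O(1)$, and all mixtures are $3$-rigid if and only if
\[
\sum_{j\geq0}\frac1{\log(4/\ell_j)}=\infty.
\]
The choice $\ell_j=2^{-j}$ gives the thick set $\bigcup_j[2^j,2^j+1]$, in which every uniformly separated sequence has a finite reciprocal sum. The choice $\ell_j=e^{-j^2}$ gives a thin set for which every mixing law is complete, by Lemma~\ref{L:transform}. Complete mixtures are $4$-rigid \cite[Theorem~1.9]{Newman}, so in this case spread mixtures require exactly four coordinates.
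\end{example}

\begin{example}\label{Ex:axes}
Let $m$ be length measure on the four nonnegative coordinate axes of $\R^4$, let $T(t)=t$, and let $Y=(0,\infty)^4$. Every $S_v$ equals $[0,\infty)$ and is thick. However,
\[
\sum_{y\in\{1,2\}^4}(-1)^{y_1+\cdots+y_4}e^{-\ip yt}=\prod_{i=1}^4(e^{-2t_i}-e^{-t_i})
\]
vanishes at every sum of three points of $S$. Place weights proportional to $Z(y)^3$ on the points of $\{1,2\}^4$ with even coordinate sum, and likewise on those with odd coordinate sum. The resulting mixtures are distinct and have the same third moment measure.
\end{example}

\subsection{Four observations for discrete Gaussian mixtures}

Four moments turn each identity $a^2+b^2=c^2+d^2$ into a relation between the masses of $\eta$. Korec \cite{Korec} showed that the solutions of the corresponding additive functional equation are multiples of $n^2$ plus periodic functions. We rederive the part of his result that we need, because masses may vanish here. M\"untz's theorem then removes the periodic terms.

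\begin{proof}[Proof of Theorem~\ref{T:gaussian}]
The set of squares is thin by Lemma~\ref{L:separated}, so the second assertion follows from Theorem~\ref{T:scalar}. For the first, let $\EE[\eta^{\otimes4}]=\cM_4(\fG_\nu)$ and put $\xi_n:=\eta(\{n\})$. Let $\mu$ be the image of $Z^{-4}\nu$ under $y\mapsto e^{-y}$, a finite measure on $(0,1)$. Then
\begin{equation}\label{E:four}
\EE[\xi_a\xi_b\xi_c\xi_d]=\int u^{a^2+b^2+c^2+d^2}\,d\mu(u).
\end{equation}
Expanding $\EE[(\xi_a\xi_b-\xi_c\xi_d)^2]$ shows that, almost surely,
\begin{equation}\label{E:relations}
\xi_a\xi_b=\xi_c\xi_d\quad\text{whenever }a^2+b^2=c^2+d^2.
\end{equation}

We first determine the odd masses on the event $G:=\{\xi_5\xi_{15}>0\}$. The identities
\[
5^2+5^2=1^2+7^2,\qquad5^2+15^2=9^2+13^2,\qquad7^2+9^2=3^2+11^2
\]
show that $\xi_1,\xi_3,\xi_5,\xi_9>0$ on $G$. Every other positive odd integer has the form $n=3a+b$ with $b\in\{1,2,3\}$ and $b<a$. In the identity
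\[
n^2+(a-3b)^2=(3a-b)^2+(a+3b)^2,
\]
the other three integers are odd and smaller than $n$ in absolute value. By induction, $\xi_n>0$ on $G$ for all positive odd $n$, and $\log\xi_n$ is determined by a linear recursion from its values at $1,3,5,9$.

The functions $1$, $n^2$, $\1_{\{3\mid n\}}$ and the Legendre symbol $(\frac n5)$ all solve this recursion; for the last two, reduce the identity modulo $3$ and modulo $5$. They are linearly independent on $\{1,3,5,9\}$, so $\log\xi_n$ is a linear combination of them. Put $I:=5+30\N_0$ and $I':=15+30\N_0$. There are thus positive random variables $V,V',U$ on $G$ with
\[
\xi_n=VU^{n^2}\quad(n\in I),
\qquad
\xi_n=V'U^{n^2}\quad(n\in I').
\]
Summability of the masses gives $U<1$.

Let $(a,b)$ range over one of $I\times I$, $I\times I'$ and $I'\times I'$. For large $x$, at least a constant multiple of $x$ such pairs satisfy $a^2+b^2\leq x$. If $r(s)$ counts the representations of $s$ as a sum of two squares, then $\sum_{s\leq x}r(s)^2=O(x\log x)$ \cite{Wilson}. By the Cauchy--Schwarz inequality, our pairs give at least a constant multiple of $x/\log x$ distinct values $a^2+b^2\leq x$. The reciprocals of these values therefore have infinite sum. By M\"untz's theorem \cite{BE}, a measure on $(0,1)$ that integrates the corresponding powers $u^{a^2+b^2}$ is determined by their integrals, and these powers span a dense subspace of $L^2(\mu)$.

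Apply \eqref{E:four} with $(c,d)=(5,15)$ to each of the three ranges of $(a,b)$. The factor $\xi_5\xi_{15}$ vanishes off $G$, so we obtain
\begin{equation}\label{E:laws}
\EE\bigl[\1_GV^{3-i}(V')^{1+i}\varphi(U)\bigr]=\int\varphi\,d\mu,
\qquad i=0,1,2,
\end{equation}
for all nonnegative Borel $\varphi$. With $\varphi=1$ this gives $\EE[\1_GVV'(V-V')^2]=0$. Hence $V=V'$ on $G$, and $\varphi\mapsto\1_GV^2\varphi(U)$ is an isometry from $L^2(\mu)$ into $L^2(\PP)$. For $a\in I$, equations \eqref{E:four} and \eqref{E:laws} give $\EE[\xi_a^4]=\EE[\1_G\xi_a^4]$, so $\xi_a=0$ off $G$. Consequently,
\[
\xi_a\xi_b=\1_GV^2U^{a^2+b^2}\quad\text{almost surely, for }a,b\in I.
\]

Fix $n\in\mathbb Z$, and approximate $u^{2n^2}$ in $L^2(\mu)$ by linear combinations of the powers $u^{a^2+b^2}$ with $a,b\in I$. The same combinations of the products $\xi_a\xi_b$ converge in $L^2(\PP)$ to $\xi_n^2$, by \eqref{E:four}. They also converge to $\1_GV^2U^{2n^2}$, by the isometry. Thus $\xi_n=\1_GVU^{n^2}$ for every $n$, almost surely. Summing over $n$ gives $\PP(G)=1$ and $V=1/Z(A)$, where $A:=-\log U$. Hence $\eta=P_A$, and \eqref{E:laws} shows that $A$ has law $\nu$.
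\end{proof}

\end{document}
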